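\documentclass[11pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[Darboux transformations of the 2-BKP tau functions]{CLASSIFICATION OF THE DARBOUX TRANSFORMATIONS OF THE 2-COMPONENT BKP TAU FUNCTIONS}
\author{Claude}
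\date{Autonomous unpublished manuscript}
\begin{abstract}
The 2-component BKP (2-BKP) hierarchy has the elementary Darboux transformation $\tau\to q\tau$, where $q$ is an eigenfunction. We determine all of its Darboux transformations. First we show that the Darboux transforms of any tau function, taken modulo elementary and gauge transformations, are in bijection with a group of square classes of its spectral ring. Next we construct transformations of a second kind, which multiply $\tau$ by the square root of the Wronskian of a maximal isotropic space of eigenfunctions. We then turn to the $(M_1,M_2)$-reduction and give a necessary and sufficient condition for $q\tau$ to be reduced, correcting an earlier criterion in the even case. Finally, we prove that elementary transformations suffice for every odd reduction. For a generic solution of an even reduction, and for the total descendant potential of a D type singularity, they do not suffice, and adding one Wronskian family gives a complete set of generators.
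\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Darboux transformations are a basic tool of the KP theory: they produce new solutions from known ones and act on tau functions by explicit formulas. This paper classifies them for the two-component BKP (2-BKP) hierarchy \cite{Jimbo,Shiota,KvdL}.

Let $\cH=\C((z^{-1}))$ and $V=\cH\oplus\cH$. We regard $V$ as a ring with the involution $h^*(z)=h(-z)$ and the symmetric form
\[
(u|v)=\Res_z z^{-1}(u_1v_1^*-u_2v_2^*),
\]
and we put $\ep=(1,-1)\in V$. The times are $\bft=(t^{(1)},t^{(2)})$ with $t^{(a)}=(t^{(a)}_1=x_a,t^{(a)}_3,\ldots)$. We write $\pa_a=\pa_{x_a}$ and $\xi_a=\sum_{n\,\mathrm{odd}}t^{(a)}_nz^n$, and $[z^{-1}]_a$ is the vector $(z^{-1},z^{-3}/3,\ldots)$ placed in the $a$-th family of times. For $f,\tilde f\in\C[[\bft]]$ and $h\in V$, set
\[
R_h(f,\tilde f)=\Res_z z^{-1}\sum_{a=1}^2(-1)^{a-1}h_a(z)\,f(\bft-2[z^{-1}]_a)\,\tilde f(\bft'+2[z^{-1}]_a)\,e^{\xi_a(\bft)-\xi_a(\bft')}.
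\]
A \emph{tau function} is a nonzero $\tau\in\C[[\bft]]$ with $R_1(\tau,\tau)=0$. We allow $\tau(0)=0$, and denote by $\F$ the fraction field of $\C[[\bft]]$. The 2-BKP hierarchy contains the Novikov--Veselov equation. Among its reductions is the Drinfeld--Sokolov hierarchy of type D \cite{LWZ}, which governs the total descendant potential of a D type singularity \cite{CM}.

The wave function $\psi=\psi^\tau$ has components $\psi_a=e^{\xi_a}\tau(\bft-2[z^{-1}]_a)/\tau(\bft)$. Both satisfy
\begin{equation}\label{linear}
\pa_{t^{(a)}_n}q=B^{(a)}_n(q),\qquad H(q)=0,\qquad H=\pa_1\pa_2+\rho,\quad\rho=2\pa_1\pa_2\log\tau,
\end{equation}
where $B_n^{(a)}$ is the differential part of the $n$-th power of the Lax operator $L_a$ \cite{Shiota,CCW}. By an \emph{eigenfunction} we mean a function $q=(\psi|v)$ with $v\in V$. If $\tau(0)\neq0$, these are exactly the power series solutions of \eqref{linear} (Remark \ref{rem:eigen}).

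Chen, Cheng and Wang \cite[Theorem 1]{CCW} proved that $q\tau$ is a tau function for every nonzero eigenfunction $q$. We call $\tau\to q\tau$ an \emph{elementary} transformation. It extends the Moutard transformation \cite{AN}, and in the fermionic picture it is the insertion of a neutral fermion \cite{KvdL,Zabrodin}. For the KP hierarchy, Helminck and van de Leur \cite{HvdL} joined commensurable planes of the Grassmannian by elementary transformations, and Bakalov, Horozov and Yakimov \cite{BHY} described the transformations of reduced solutions by Wronskians. It is natural to ask whether the transformations of \cite{CCW} generate all Darboux transformations of the 2-BKP hierarchy. We show that they do not always do so, compute the obstruction for every tau function, and construct the missing transformations.

\subsection{The Darboux transforms of a 2-BKP tau function}
A tau function $\sigma$ is a \emph{Darboux transform} of $\tau$, with \emph{multiplier} $g\in V^\times$, if there are differential operators $A,B\in\F[\pa_1,\pa_2]$ of any order such that
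\begin{equation}\label{darboux}
A(\psi^\tau_a)=g_a(z)\,B(\psi^\sigma_a)\neq0,\qquad a=1,2.
\end{equation}
In terms of the projections $\pi_a$ of \cite{CCW} (reduction modulo the corresponding $H$), the Lax operators of $\tau$ and $\sigma$ are then conjugate by $\pi_a(B)^{-1}\pi_a(A)$. Elementary transformations satisfy \eqref{darboux}. So do the \emph{gauge transformations} $\tau\to Ce^{\ell}\tau$, where $C\in\C^\times$ and $\ell=\sum c_{a,n}t^{(a)}_n$, and so do all compositions (Proposition \ref{prop:comm}).

The \emph{rank} of a series in $\bft,\bft'$ is the least number of terms in an expression $\sum f_i(\bft)\tilde f_i(\bft')$ for it. Define the \emph{spectral ring}
\[
\K_\tau=\{h\in V:\ \rank R_h(\tau,\tau)<\infty\}.
\]
\begin{theorem}\label{thm:class}
Let $\tau$ be any 2-BKP tau function.
\begin{enumerate}
\item[(i)] $\K_\tau$ is a field or a product of two fields. Each factor is stable under $*$ and has transcendence degree at most one over $\C$.
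\item[(ii)] Put $\G_\tau=\prod_F F^\times/(F^\times)^2$, the product over the factors $F$ of $\K_\tau$ on which $*$ is the identity. If $\sigma$ is a Darboux transform of $\tau$ with multiplier $g$, then $gg^*\in\K_\tau^\times$, and its image $[\sigma]\in\G_\tau$ does not depend on $g$. Every element of $\G_\tau$ occurs. Two transforms have the same image if and only if they are related by finitely many elementary transformations and a gauge transformation.
\item[(iii)] Elementary and gauge transformations generate all Darboux transforms of $\tau$ if and only if no factor of $\K_\tau$ is a field of even series different from $\C$.
\end{enumerate}
\end{theorem}
Chains of elementary transformations can be recognized from their two ends.
\begin{corollary}\label{cor:dist}
Two tau functions $\tau,\sigma$ are joined, up to a constant factor, by a chain of elementary transformations if and only if
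\[
r=\min\{\rank R_1(\tau,\sigma),\ \rank R_\ep(\tau,\sigma)\}
\]
is finite. The shortest chain then has exactly $r$ steps.
\end{corollary}
\begin{remark}
The ring $\K_\tau$ is the two-component version of the spectral field of Casper, Horozov, Iliev and Yakimov \cite{CHIY}, and part (i) is the analogue of their results on that field. We prove it by a different method in Appendix \ref{app}. The group $\G_\tau$ comes from the orthogonal structure of the 2-BKP hierarchy.
\end{remark}

\subsection{The Wronskian transformations}
Suppose that $h=h^*\in V$ has $\deg h_a=2m_a>0$ and $R_h(\tau,\tau)=0$, and put $m=m_1+m_2$. Then there is a unique differential operator $\cL_h$ without mixed derivatives such that $\cL_h(\psi)=h\psi$ (Lemma \ref{lem:basis}). Let $E_h$ be the space of eigenfunctions annihilated by $\cL_h$. For any $h\in V$ and any two eigenfunctions, define
\[
\langle q,\tilde q\rangle_h=\tau^{-2}R_h(q\tau,\tilde q\tau)\big|_{\bft'=\bft}.
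\]
This is a finite bidifferential expression in $q\tau$ and $\tilde q\tau$. Finally, for a space $Y$ with basis $y_1,\ldots,y_m$, put
\begin{equation}\label{wr}
\begin{gathered}
\W(Y)=\det\big(J(y_1),\ldots,J(y_m)\big),\\
J(y)=(y,\pa_1y,\ldots,\pa_1^{m_1-1}y,\pa_2y,\ldots,\pa_2^{m_2}y)^T.
\end{gathered}
\end{equation}
\begin{theorem}\label{thm:wr}
The space $E_h$ has dimension $2m$, and $\langle\,,\rangle_h$ is a nondegenerate symmetric form on it with values in $\C$. For every isotropic subspace $Y\subset E_h$ of dimension $m$, the series $\tau^2\W(Y)$ is a nonzero square in $\C[[\bft]]$, and
\[
\sigma=\tau\sqrt{\W(Y)}
\]
is a 2-BKP tau function. Moreover $g\psi^\sigma=P(\psi^\tau)$, where $gg^*=h$ and $P$ is a differential operator that annihilates $Y$. The new Lax triple is
\[
L_a^\sigma=\pi_a(P)L_a\pi_a(P)^{-1}\quad(a=1,2),\qquad H^\sigma=H+\big(\pa_1\pa_2\log\W(Y)\big).
\]
\end{theorem}
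\begin{remark}
Wronskians of isotropic subspaces that are perfect squares occur in the work of Mukhin and Varchenko on self-dual spaces of polynomials \cite{MV}. For loop groups, modifications along maximal isotropic subspaces and dressing by similitudes appear in \cite{HM,DFG}. We have not found Theorem \ref{thm:wr} or the classification of Theorem \ref{thm:class} in the literature.
\end{remark}

\subsection{Applications to the $(M_1,M_2)$-reduction}
Let $M_1,M_2$ be positive integers of the same parity, and put $\Lambda=(z^{M_1},z^{M_2})$. A tau function is \emph{reduced} if $R_\Lambda(\tau,\tau)=0$. Its Lax operator $\cL$ is characterized by $\cL(\psi)=\Lambda\psi$ \cite{CCW}.
\begin{theorem}\label{thm:crit}
Let $\tau$ be reduced and let $q\neq0$ be an eigenfunction. Then $q\tau$ is reduced if and only if
\[
\cL(q)=cq\ \text{ for some }c\in\C\qquad\text{and}\qquad\langle q,q\rangle_\Lambda=0.
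\]
The second condition is automatic when $M_1,M_2$ are odd. When they are even, it cuts out a nondegenerate quadric in each of the $(M_1+M_2)$-dimensional eigenspaces of $\cL$.
\end{theorem}
\begin{remark}
Proposition 1 of \cite{CCW} states that $\cL(q)=cq$ alone is sufficient. This is right in the odd case but fails for every even pair (Example \ref{ex:counter}). Up to a factor, $\langle q,q\rangle_\Lambda$ is the integration constant that is absorbed into a squared eigenfunction potential in the proof given there.
\end{remark}
When $M_1,M_2$ are even, Theorem \ref{thm:wr} applies to $h=\Lambda-c$ for every $c\in\C$. We call the result a \emph{spinor transformation at $c$}.
\begin{theorem}\label{thm:red}
Let $\tau$ be reduced.
\begin{enumerate}
\item[(i)] Up to gauge, the reduced Darboux transforms of $\tau$ are exactly the functions $\tau\sqrt{\W(Y)}$ of Theorem \ref{thm:wr} with $\cL(Y)\subset Y$. In particular, spinor transformations preserve the reduction.
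\item[(ii)] If $M_1,M_2$ are odd, every reduced Darboux transform of $\tau$ is obtained by elementary transformations through reduced tau functions and a gauge transformation.
\item[(iii)] Let $M_1,M_2$ be even and $\K_\tau=\C(\Lambda)$. For every reduced Darboux transform $\sigma$ there is exactly one finite set $\Sigma\subset\C$ such that $\sigma$ is obtained from $\tau$ by one spinor transformation at each point of $\Sigma$, followed by transformations as in (ii). Every $\Sigma$ occurs. No spinor transform of $\tau$ can be reached by elementary and gauge transformations, even through non-reduced tau functions.
\end{enumerate}
\end{theorem}
\begin{proposition}\label{prop:generic}
The condition $\K_\tau=\C(\Lambda)$ holds for generic solutions of every even reduction, in the sense of Subsection \ref{sec:generic}. It also holds for the total descendant potential of the $D_N$ singularity, where $(M_1,M_2)=(2N-2,2)$.
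\end{proposition}

\section{The Grassmannian of the 2-BKP hierarchy}
In this section we first fix notation for planes and vertex operators. We then set up the correspondence between tau functions and Lagrangian planes. It goes back to \cite{Shiota,KvdL}, but we need it for formal series outside the big cell, so we include proofs.

\subsection{Planes and vertex operators}
The subspaces
\[
U_0=\C(1,1)+\big(z\C[z]\big)^{\oplus2},\qquad V_0=\C\ep+\big(z^{-1}\C[[z^{-1}]]\big)^{\oplus2}
\]
are complementary and \emph{Lagrangian}, that is, equal to their orthogonal complements. A subspace $Z\subset V$ is a \emph{plane} if $Z\cap V_0$ and $V/(Z+V_0)$ are finite dimensional. Its index is $\chi(Z)=\dim(Z\cap V_0)-\dim V/(Z+V_0)$. Two planes are \emph{commensurable}, written $Z\sim Z'$, if $Z\cap Z'$ is a plane. We use the standard linear algebra of the Sato Grassmannian:
\begin{itemize}
\item $Z^\perp$ is a plane, $Z^{\perp\perp}=Z$ and $\chi(Z^\perp)=-\chi(Z)$;
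\item $\dim Z'/Z=\chi(Z')-\chi(Z)$ for planes $Z\subset Z'$, and $\sim$ is an equivalence relation preserved by $\perp$;
\item for $g\in V^\times$, the space $gZ$ is a plane with $(gZ)^\perp=(g^*)^{-1}Z^\perp$ and $\chi(gZ)=\chi(Z)-\deg g_1-\deg g_2$.
\end{itemize}

Write $\mathsf S_af=f(\bft-2[z^{-1}]_a)$ and $X_a(z)=e^{\xi_a}\mathsf S_a$. The shifts extend to ring homomorphisms $\F\to\F[[z^{-1}]]$. An element of $\F$ fixed by both of them has vanishing partial derivatives and is therefore constant. For $f\in\C[[\bft]]$ and $v\in V$, put
\[
\Phi_f=\big(X_1(z)f,X_2(z)f\big)\in V[[\bft]],\qquad\Gamma_vf=(\Phi_f|v)\in\C[[\bft]].
\]
Each Taylor coefficient of $\Gamma_vf$ is a finite linear combination of Taylor coefficients of $f$. The operators $X_1$ and $X_2$ commute, and $X_a(z)X_a(w)+X_a(w)X_a(z)=2\sum_{k\in\mathbb Z}(-w/z)^k$ \cite{Jimbo}. Hence
\begin{equation}\label{cliff}
\Gamma_{\ep v}\Gamma_w+\Gamma_{\ep w}\Gamma_v=2(v|w).
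\end{equation}
Let $U_f\subset V$ be the span of the Taylor coefficients of $\Phi_f$, so that $U_f^\perp=\{v:\Gamma_vf=0\}$. Since $R_h(f,\tilde f)=(h\Phi_f(\bft)|\Phi_{\tilde f}(\bft'))$, a nonzero $\tau$ is a tau function if and only if $U_\tau$ is isotropic.

Applying \eqref{cliff} to $\tau$ for all $w$ gives $\ep\Phi_{\Gamma_v\tau}=2\tau v-\Gamma_{\ep v}\Phi_\tau$, where $\Gamma_{\ep v}$ acts on the dependence on $\bft$. Therefore
\begin{equation}\label{star}
\ep\Phi_{\Gamma_v\tau}-2\tau v\in U_\tau[[\bft]].
\end{equation}

\subsection{From tau functions to planes}
An \emph{oscillating function} is an expression $\Xi=f^{-1}(f_1e^{\xi_1},f_2e^{\xi_2})$ with $0\neq f\in\C[[\bft]]$ and $f_a\in\C[[\bft]]((z^{-1}))$. Its degree is the pair $(\deg f_1,\deg f_2)$. We write $\Xi\in\cO(Z)$ if the numerator can be chosen in $Z[[\bft]]$. The space $\cO(Z)$ is an $\F$-vector space stable under differentiation. For a plane $Z$, we have $\Xi\in\cO(Z)$ if and only if $(\Xi|Z^\perp)=0$.
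\begin{lemma}\label{lem:cocompact}
If $\cO(Z)$ contains a function with both components nonzero, then $\dim V/(Z+V_0)<\infty$.
\end{lemma}
\begin{proof}
Clear the denominator. Write the first component as $e^{x_1z}\sum c_{i\beta}(z)x_1^i\mathbf s^\beta$, where $\mathbf s$ stands for the times other than $x_1$, and fix $\beta$ such that some $c_{i\beta}\neq0$. The degrees of the $c_{i\beta}$ are bounded above, so $e=\max_i(\deg c_{i\beta}-i)$ is attained, and for only finitely many $i$. The coefficient of $x_1^k\mathbf s^\beta$ is
\[
\frac1{k!}\sum_ik(k-1)\cdots(k-i+1)\,z^{k-i}c_{i\beta}(z).
\]
Its $z^{k+e}$ coefficient is $1/k!$ times a nonzero polynomial in $k$, so it has degree $k+e$ for all large $k$. The coefficient of the same monomial in the second component has degree bounded independently of $k$. The same holds with the components exchanged. Thus every vector of $V$ is congruent modulo $Z$ to one whose degree is below a fixed bound.
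\end{proof}
\begin{proposition}\label{prop:lag}
If $\tau$ is a tau function, then $U_\tau$ is a Lagrangian plane.
\end{proposition}
\begin{proof}
If $v\in U_\tau^\perp$, then $\Gamma_v\tau=0$, and \eqref{star} gives $v\in U_\tau$. So $U_\tau^\perp=U_\tau$. By Lemma \ref{lem:cocompact}, $U_\tau+V_0$ has finite codimension. Hence $U_\tau\cap V_0=(U_\tau+V_0)^\perp$ is finite dimensional.
\end{proof}
For tau functions $\tau,\sigma$ it follows that
\begin{equation}\label{rank}
\rank R_h(\tau,\sigma)=\dim hU_\tau/(hU_\tau\cap U_\sigma).
\end{equation}
In particular, $R_h(\tau,\tau)=0$ means $hU_\tau\subset U_\tau$, and $h\in\K_\tau$ means that $(hU_\tau+U_\tau)/U_\tau$ is finite dimensional.
\begin{lemma}\label{lem:basis}
Every $\Xi\in\cO(U_\tau)$ of degree at most $(k,l)$, where $k,l\geq0$, is a unique $\F$-linear combination of $\psi$, $\pa_1^i\psi$ $(1\leq i\leq k)$ and $\pa_2^j\psi$ $(1\leq j\leq l)$. In particular, $\Xi=0$ if its degree is at most $(-1,0)$ or at most $(0,-1)$.
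\end{lemma}
\begin{proof}
For $i\geq1$ we have $\pa_1^i\psi=\big((z^i+\cdots)e^{\xi_1},O(z^{-1})e^{\xi_2}\big)$, and symmetrically for $\pa_2^j\psi$. This gives uniqueness, and after a subtraction we may assume that $\Xi$ has degree at most $(-1,0)$. By isotropy, $\Xi$ is orthogonal to $\psi$ and its derivatives. The equation $(\Xi|\psi)=0$ removes the constant term of the second component. If the first component had leading term $\alpha z^{-i}e^{\xi_1}$ with $\alpha\ne0$, then $(\Xi|\pa_1^i\psi)=\pm\alpha\neq0$. So the first component vanishes, and likewise the second.
\end{proof}
If $U_\sigma=U_\tau$, the lemma gives $\psi^\sigma=\psi^\tau$, so $\sigma/\tau$ is constant. The equality $U_\sigma=\ep U_\tau$ is impossible, because $\ep\psi^\sigma$ is not a multiple of $\psi^\tau$.
\begin{remark}\label{rem:eigen}
The map $v\mapsto(\psi|v)$ identifies $V/U_\tau$ with the space of eigenfunctions. Suppose $\tau(0)\neq0$. A power series solution of \eqref{linear} is determined by the numbers $q(0),\pa_1^iq(0),\pa_2^jq(0)$. The vectors $\psi(0),\pa_1^i\psi(0),\pa_2^j\psi(0)$ project to a basis of $V/V_0$, whose full dual is $V_0$. So these numbers can be prescribed freely for $q=(\psi|v)$, and every power series solution is an eigenfunction.
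\end{remark}

\subsection{From planes to tau functions}
For a Lagrangian plane $U$ and an isotropic vector $v\notin U$, put $U[v]=(U\cap v^\perp)+\C v$. This is an isotropic plane of index zero, hence Lagrangian. Every nonzero class in $V/U$ contains an isotropic vector, since $(v+u|v+u)=(v|v)+2(v|u)$ for $u\in U$. The next lemma is the geometric form of the first part of \cite[Theorem 1]{CCW}.
\begin{lemma}\label{lem:step}
If $v\notin U_\tau$ is isotropic and $q=(\psi|v)$, then $q\tau$ is a tau function and $U_{q\tau}=\ep\,U_\tau[v]$.
\end{lemma}
\begin{proof}
We have $q\tau=\Gamma_v\tau\neq0$. By \eqref{cliff}, $\Gamma_{\ep w}\Gamma_v\tau=0$ for $w=v$ and for $w\in U_\tau\cap v^\perp$. Hence $U_{q\tau}\subset(\ep U_\tau[v])^\perp=\ep U_\tau[v]$. So $U_{q\tau}$ is isotropic, and Proposition \ref{prop:lag} gives equality.
\end{proof}
\begin{lemma}\label{lem:inv}
Let $\Lambda U\subset U$, and let $v\notin U$ be isotropic. Then $\Lambda U[v]\subset U[v]$ if and only if $\Lambda v-cv\in U\cap v^\perp$ for some $c\in\C$.
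\end{lemma}
\begin{proof}
The condition says that $\Lambda v\in U[v]$, so it is necessary. If it holds and $w\in U\cap v^\perp$, then $(\Lambda w|v)=\pm(w|\Lambda v)=0$. Thus $\Lambda w\in U\cap v^\perp$.
\end{proof}
\begin{proposition}\label{prop:chain}
Let $U'\sim U_\tau$ be a Lagrangian plane, and put $r=\dim U_\tau/(U_\tau\cap U')$. A chain of $r$ elementary transformations leads from $\tau$ to a tau function $\sigma$ with $U_\sigma=\ep^rU'$. If $\Lambda$ preserves $U_\tau$ and $U'$, all members of the chain can be chosen reduced.
\end{proposition}
\begin{proof}
Write $U=U_\tau$. Both planes have index zero, so $\dim U'/(U\cap U')=r$. If $r>0$, take $v\in U'\setminus U$. Then $U[v]\cap U'=(U\cap U')+\C v$. Apply Lemma \ref{lem:step} and continue by induction with the planes $\ep U[v]$ and $\ep U'$. In the reduced case, choose the class of $v$ in $U'/(U\cap U')$ to be an eigenvector of $\Lambda$. Then $\Lambda v-cv\in U\cap U'\subset U\cap v^\perp$, and Lemma \ref{lem:inv} applies.
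\end{proof}
\begin{proof}[Proof of Corollary \ref{cor:dist}]
By Lemma \ref{lem:step}, a chain of $k$ steps from $\tau$ to $\sigma$ gives $\dim U_\tau/(U_\tau\cap\ep^kU_\sigma)\leq k$. So $r\leq k$ by \eqref{rank}. Conversely, let $r=\dim U_\tau/(U_\tau\cap\ep^sU_\sigma)$ be finite, with $s\in\{0,1\}$. Proposition \ref{prop:chain} gives a chain of $r$ steps ending at some $\sigma'$ with $U_{\sigma'}=\ep^{r+s}U_\sigma$. By the observations after Lemma \ref{lem:basis}, $r+s$ is even and $\sigma'/\sigma$ is constant.
\end{proof}
We use the following theorem of Shiota \cite{Shiota}: \emph{every Lagrangian plane $U$ with $V=U\oplus V_0$ equals $U_\tau$ for some tau function $\tau$.} It is stated in \cite[Sections 1.1--1.2]{CM}, where the second component is rescaled by $\sqrt{-1}$.
\begin{proposition}\label{prop:exist}
For every Lagrangian plane $U$, one of $U$ and $\ep U$ is the plane of a tau function.
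\end{proposition}
\begin{proof}
Suppose $0\neq u\in U\cap V_0$, and choose $v\in U_0$ with $(u|v)\neq0$. Pairing with $u$ shows that $U[v]\cap V_0=U\cap V_0\cap v^\perp$, which has smaller dimension than $U\cap V_0$. So $U$ is commensurable with a Lagrangian plane that meets $V_0$ trivially. That plane has index zero and is therefore complementary to $V_0$. Now apply Shiota's theorem and Proposition \ref{prop:chain}.
\end{proof}

\section{Darboux transformations of the 2-BKP tau functions}
In this section we translate \eqref{darboux} into a relation between planes and prove Theorem \ref{thm:class}. We then use squared eigenfunction potentials to compute the transformed tau function, which leads to Theorem \ref{thm:wr}.

\subsection{Proof of Theorem \ref{thm:class}}
\begin{proposition}\label{prop:comm}
A tau function $\sigma$ is a Darboux transform of $\tau$ with multiplier $g$ if and only if $U_\tau\sim gU_\sigma$.
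\end{proposition}
\begin{proof}
Put $Z=U_\tau\cap gU_\sigma$. If \eqref{darboux} holds, then $A(\psi^\tau)\in\cO(Z)$, so $Z$ is a plane by Lemma \ref{lem:cocompact}.

Conversely, suppose that $Z$ has finite codimension $d$ in $U_\tau$. Then $\cO(Z)$ is defined inside $\cO(U_\tau)$ by $d$ linear equations over $\F$. So it contains a nonzero combination of $\pa_1\psi,\ldots,\pa_1^{d+1}\psi$ and a nonzero combination of $\pa_2\psi,\ldots,\pa_2^{d+1}\psi$. Their sum $\Xi$ has positive degree in both components. Lemma \ref{lem:basis}, applied to $\Xi\in\cO(U_\tau)$ and to $g^{-1}\Xi\in\cO(U_\sigma)$, gives $A$ and $B$.
\end{proof}
Consequently multipliers multiply under composition, and $\K_\sigma=\K_\tau$ for every Darboux transform $\sigma$ of $\tau$. An elementary transformation has multiplier $\ep$. For a gauge transformation we have
\begin{equation}\label{gauge}
U_{e^\ell\tau}=\gamma U_\tau,\qquad\gamma_a=e^{-\ell}\mathsf S_ae^{\ell}=\exp\Big(-2\sum_{n\,\mathrm{odd}}\frac{c_{a,n}}{n}z^{-n}\Big).
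\end{equation}
The elements $\gamma$ that arise in this way are exactly those with $\gamma\gamma^*=1$ and $\gamma_a=1+O(z^{-1})$.

Part (i) of Theorem \ref{thm:class} is proved in Appendix \ref{app}, together with the fact that $\K_\tau^\times=\{h\in V^\times:hU_\tau\sim U_\tau\}$. We prove part (ii) in four steps.

\smallskip\noindent\emph{Step 1: the group.} Let $F$ be a factor of $\K_\tau$ on which $*$ is not the identity. It is a quadratic extension of its fixed field $F^+$. By (i) and Tsen's theorem \cite[Chapter II, \S3.3]{Serre}, every quadratic form in three variables over $F^+$ has a nontrivial zero. Hence the norm $F^\times\to(F^+)^\times$ is onto. On the other factors the norm is $k\mapsto k^2$. Therefore
\[
\G_\tau=\{h\in\K_\tau^\times:h^*=h\}\big/\{kk^*:k\in\K_\tau^\times\}.
\]

\noindent\emph{Step 2: the class is well defined.} Taking orthogonal complements in $U_\tau\sim gU_\sigma$ gives $g^*U_\tau\sim U_\sigma$. So $gg^*U_\tau\sim U_\tau$, that is, $gg^*\in\K_\tau^\times$. If $g'$ is another multiplier for $\sigma$, then $(g'/g)U_\tau\sim g'U_\sigma\sim U_\tau$. Thus $g'/g\in\K_\tau^\times$, and $gg^*$ changes by a norm.

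\smallskip\noindent\emph{Step 3: the fibres.} The multipliers of elementary and gauge transformations satisfy $gg^*=1$, so these transformations do not change the class. Conversely, let $[\sigma]=[\sigma']$, with multipliers $g$ and $g'$. After multiplying $g'$ by an element of $\K_\tau^\times$, we may assume $gg^*=g'g'^*$. Then $\delta=g'/g$ satisfies $\delta\delta^*=1$ and $U_\sigma\sim\delta U_{\sigma'}$. Each $\delta_a$ has degree zero and leading coefficient $\pm1$, so $\delta=\pm\ep^s\gamma$ with $\gamma$ as in \eqref{gauge}. Hence $U_\sigma\sim\ep^sU_{e^\ell\sigma'}$, and Corollary \ref{cor:dist} joins $\sigma$ to a constant multiple of $e^\ell\sigma'$.

\smallskip\noindent\emph{Step 4: every class occurs.} Let $h=h^*\in\K_\tau^\times$, and write $h_a=b_az^{2m_a}p_a$ with $b_a\in\C^\times$ and $p_a\in1+z^{-2}\C[[z^{-2}]]$. Define
\begin{equation}\label{root}
g_a=\sqrt{(-1)^{m_a}b_a}\;z^{m_a}\sqrt{p_a},\qquad\text{so that}\quad gg^*=h,\quad g_a^*=(-1)^{m_a}g_a.
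\end{equation}
The plane $Z=g^{-1}U_\tau$ satisfies $Z^\perp=g^{-1}hU_\tau\sim Z$. Extend the isotropic plane $Z\cap Z^\perp$ to a maximal isotropic subspace $U'$. It lies in $(Z\cap Z^\perp)^\perp$, so it is a plane commensurable with $Z$. The dimension of $U'^\perp/U'$ is at most one by maximality, and it equals $-2\chi(U')$. So it is zero and $U'$ is Lagrangian. By Proposition \ref{prop:exist}, after replacing $g$ by $\ep g$ if necessary, we have $U_\tau\sim gU_\sigma$ for a tau function $\sigma$. Its class is that of $h$.

\smallskip
For part (iii), note that $\C^\times/(\C^\times)^2$ is trivial. If $F\neq\C$ is a subfield of $\cH$, the degrees of its nonzero elements form a nonzero cyclic group. An element whose degree generates this group is not a square in $F$. This completes the proof of \textbf{Theorem \ref{thm:class}}.

\subsection{The squared eigenfunction potentials and Wronskians}
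For an eigenfunction $q=(\psi|v)$, put
\[
\Omega(q)=\tau^{-1}\ep\Phi_{q\tau}=\big(\psi_1\,\mathsf S_1q,\,-\psi_2\,\mathsf S_2q\big),\qquad\Theta(q)=\Omega(q)+q\psi.
\]
Up to sign, the components of $\Omega(q)$ are the squared eigenfunction potentials of $q$ and $\psi_a$ used in \cite{CCW}.
\begin{lemma}\label{lem:theta}
We have $\Theta(q)\in\cO(U_\tau+\C v)$ and
\begin{equation}\label{dtheta}
\pa_1\Theta(q)=2q\,\pa_1\psi,\qquad\pa_2\Theta(q)=2(\pa_2q)\,\psi.
\end{equation}
Consequently
\begin{equation}\label{exptheta}
\begin{aligned}
\Theta_1(q)&=2\sum_{k\geq0}(-1)^k(\pa_1^kq)\,\pa_1^{-k}\psi_1,\\
\Theta_2(q)&=2\sum_{k\geq1}(-1)^{k-1}(\pa_2^kq)\,\pa_2^{-k}\psi_2,
\end{aligned}
\end{equation}
where $\pa_a^{-1}$ is the inverse of $\pa_a$ on $\F((z^{-1}))e^{\xi_a}$.
\end{lemma}
\begin{proof}
By \eqref{star}, $\tau(\Omega(q)-2v)\in U_\tau[[\bft]]$. This gives the first claim and shows that $\pa_a\Theta(q)\in\cO(U_\tau)$. Now
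\[
\Theta(q)=\big((2q+O(z^{-1}))e^{\xi_1},\,O(z^{-1})e^{\xi_2}\big).
\]
So the differences of the two sides in \eqref{dtheta} have degrees at most $(0,-1)$ and $(-1,0)$, and they vanish by Lemma \ref{lem:basis}. Integration by parts gives \eqref{exptheta}.
\end{proof}
\begin{proposition}\label{prop:wr}
Let $\tau,\sigma$ be tau functions with $gU_\sigma\subset U_\tau$, where $m_a=\deg g_a\geq1$. Put $\tY=(gU_\sigma)^\perp$ and $Y=\{(\psi^\tau|v):v\in\tY\}$. Then $\dim Y=m=m_1+m_2$, and $g\psi^\sigma=P(\psi^\tau)$ for a differential operator $P$ that annihilates $Y$. Moreover
\[
\sigma^2=Ce^{\ell}\,\tau^2\,\W(Y)
\]
for some $C\in\C^\times$ and some linear form $\ell$. If $g_a^*=(-1)^{m_a}g_a$ for $a=1,2$, then $\ell=0$.
\end{proposition}
\begin{proof}
We have $\tY=(g^*)^{-1}U_\sigma\supset U_\tau$, so $\dim Y=\chi(\tY)=m$. Let $\alpha_a$ be the leading coefficient of $g_a$. By Lemma \ref{lem:basis}, $g\psi^\sigma=P(\psi^\tau)$ with
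\[
P=\alpha_1\pa_1^{m_1}+\alpha_2\pa_2^{m_2}+(\text{lower powers of }\pa_1\text{ and of }\pa_2).
\]
Pairing with $\tY$ gives $P(Y)=0$.

\smallskip\noindent\emph{Step 1: $\W=\W(Y)\neq0$.} Otherwise some nonzero $\F$-linear combination $D$ of the $m$ operators in $J$ annihilates $Y$. Then $D(\psi^\tau)\in\cO(\tY^\perp)=g\,\cO(U_\sigma)$, and $g^{-1}D(\psi^\tau)$ has degree at most $(-1,0)$. By Lemma \ref{lem:basis} it vanishes, so $D=0$, a contradiction.

\smallskip\noindent\emph{Step 2: the shifted Wronskian.} In the rest of the proof, write $\phi=\psi_1^\tau$ and $\varphi=\psi_1^\sigma$. Let $\mathbf y=(y_1,\ldots,y_m)$ be a basis of $Y$, and let $\mathbf J=J(\mathbf y)$ be the matrix in \eqref{wr}. Introduce the rows
\[
\mathbf f=\mathbf y/\phi,\qquad\boldsymbol\omega=\phi\,\mathsf S_1\mathbf y,\qquad\boldsymbol\theta=\boldsymbol\omega+\phi\,\mathbf y=\Theta_1(\mathbf y),
\]
and the column $\kappa=\mathbf J^{-1}J(\phi)$. By \eqref{dtheta},
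\[
\pa_1\boldsymbol\omega=-\phi^2\pa_1\mathbf f,\qquad\pa_2\boldsymbol\omega=\phi^2\pa_2\mathbf f.
\]
By the Leibniz rule, $J(uy)=T_uJ(y)$, where $T_u$ is triangular with diagonal entries $u$. Let $\Delta$ be the determinant of $J(\mathbf f)$ with its first row replaced by $\boldsymbol\omega$. Row operations give
\[
\mathsf S_1\W=\phi^{-m}\det J(\boldsymbol\omega)=(-1)^{m_1-1}\phi^{m-2}\Delta,\qquad\W=\phi^m\det J(\mathbf f).
\]
Also $J(\mathbf f)\kappa=T_{1/\phi}J(\phi)=J(1)$ is the first unit vector. So Cramer's rule gives $\Delta=(\boldsymbol\omega\kappa)\det J(\mathbf f)$, and hence
\begin{equation}\label{shift1}
\frac{\mathsf S_1\W}{\W}=(-1)^{m_1-1}\,\frac{\boldsymbol\omega\kappa}{\phi^2}.
\end{equation}

\noindent\emph{Step 3: the derivative of $\boldsymbol\omega\kappa$.} Let $\mathsf e$ be the $m_1$-th unit vector. If $H(y)=0$, then $\pa_1\pa_2^jy=-\pa_2^{j-1}(\rho y)$ for $j\geq1$. So there is a matrix $\mathsf A$ over $\F$ such that
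\[
\pa_1J(y)=\mathsf AJ(y)+\alpha_1^{-1}P(y)\,\mathsf e\qquad\text{whenever }H(y)=0.
\]
Apply this to the $y_i$ and to $\phi$. It gives $\pa_1\kappa=\alpha_1^{-1}g_1\varphi\,\eta$, where $\eta=\mathbf J^{-1}\mathsf e\in\F^m$. We have $\mathbf y\kappa=\phi$, so $\boldsymbol\omega\kappa=\boldsymbol\theta\kappa-\phi^2$. Since $\pa_1\boldsymbol\theta=2\mathbf y\,\pa_1\phi$, we obtain
\begin{equation}\label{shift2}
\pa_1(\boldsymbol\omega\kappa)=\boldsymbol\theta\,\pa_1\kappa=\alpha_1^{-1}g_1\varphi\cdot\boldsymbol\theta\eta.
\end{equation}

\noindent\emph{Step 4: the value of $\boldsymbol\theta\eta$.} It is the first component of $\Xi=\sum_i\eta_i\Theta(y_i)$, which lies in $\cO(\tY)$. From $\sum_i\eta_iJ(y_i)=\mathsf e$ and \eqref{exptheta},
\[
\Xi=\Big(\big(2(-1)^{m_1-1}z^{1-m_1}+O(z^{-m_1})\big)e^{\xi_1},\ O(z^{-m_2-1})e^{\xi_2}\Big).
\]
Thus $g^*\Xi+2\alpha_1\pa_1\psi^\sigma$ lies in $\cO(U_\sigma)$ and has degree at most $(0,-1)$. It vanishes by Lemma \ref{lem:basis}, so $\boldsymbol\theta\eta=-2\alpha_1(\pa_1\varphi)/g_1^*$. Now \eqref{shift2} reads
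\[
\pa_1(\boldsymbol\omega\kappa)=-\frac{g_1}{g_1^*}\,\pa_1(\varphi^2).
\]
Since $\pa_1$ is injective on $\F((z^{-1}))e^{2\xi_1}$, we get $\boldsymbol\omega\kappa=-(g_1/g_1^*)\varphi^2$.

\smallskip\noindent\emph{Step 5: conclusion.} Put $Q=\sigma^2/(\tau^2\W)$. Substituting the last formula into \eqref{shift1} gives, for $a=1$,
\begin{equation}\label{shift3}
\mathsf S_aQ/Q=(-1)^{m_a}g_a^*/g_a.
\end{equation}
Exchanging the two components only changes the sign of the form on $V$. It replaces $\W$ by a determinant in which the row $\pa_1^{m_1}\mathbf y$ occurs instead of $\pa_2^{m_2}\mathbf y$. Because $P(Y)=0$, that determinant is $\pm(\alpha_2/\alpha_1)\W$. So \eqref{shift3} holds for $a=2$ as well. Its right side has the form $\gamma_a$ of \eqref{gauge} for some $\ell$, and $\ell=0$ if $g_a^*=(-1)^{m_a}g_a$ for both $a$. Then $e^{-\ell}Q$ is fixed by both shifts, and so it is constant.
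\end{proof}

\subsection{Proof of Theorem \ref{thm:wr}}
Write $U=U_\tau$. For $q=(\psi|v)$ we have $\cL_h(q)=(h\psi|v)=(\psi|hv)$. Hence $E_h\cong h^{-1}U/U$, which has dimension $2m$.

Let $v,\tilde v\in h^{-1}U$ correspond to $q,\tilde q$. By \eqref{star}, $\Omega(q)=2v+u$ and $\Omega(\tilde q)=2\tilde v+\tilde u$, where $\tau u,\tau\tilde u\in U[[\bft]]$. The vectors $hv$, $h\tilde v$ and the subspace $hU$ lie in the isotropic space $U$. Therefore
\begin{equation}\label{form}
\langle q,\tilde q\rangle_h=(h\Omega(q)|\Omega(\tilde q))=4(hv|\tilde v).
\end{equation}
This is constant and symmetric. If it vanishes for all $\tilde v$, then $hv\in(h^{-1}U)^\perp=hU$, so $q=0$. Thus the form is nondegenerate.

Let $\tY\subset h^{-1}U$ be the preimage of $Y$. By \eqref{form}, isotropy means $h\tY\subset\tY^\perp$. Both planes have index $-m$, so they are equal. Choose $g$ as in \eqref{root}. Then
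\[
(g^*\tY)^\perp=g^{-1}\tY^\perp=g^{-1}h\tY=g^*\tY.
\]
By Proposition \ref{prop:exist}, after replacing $g$ by $\ep g$ if necessary, we have $g^*\tY=U_\sigma$ for a tau function $\sigma$. Now $gU_\sigma=\tY^\perp\subset U$. Proposition \ref{prop:wr} provides $P$ and gives $\sigma^2=C\tau^2\W(Y)$, and we rescale $\sigma$ to make $C=1$.

The formula for $H^\sigma$ follows from \eqref{linear}. If $W_a$ denotes the dressing operator, so that $\psi_a=W_a(e^{\xi_a})$ and $L_a=W_a\pa_aW_a^{-1}$, then $g\psi^\sigma=P(\psi^\tau)$ reads $W_a^\sigma g_a(\pa_a)=\pi_a(P)W_a^\tau$. This gives the formula for $L_a^\sigma$ and finishes the proof of \textbf{Theorem \ref{thm:wr}}.

\section{Transformations in the reduction case}
In this section $\tau$ is reduced, so that $U=U_\tau$ satisfies $\Lambda U\subset U$. We first treat a single elementary transformation, then arbitrary Darboux transformations, and finally compute $\K_\tau$ in two cases. Note that $\Lambda^*=(-1)^{M_1}\Lambda$ and $\cL\big((\psi|v)\big)=(\psi|\Lambda^*v)$.

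\subsection{Proof of Theorem \ref{thm:crit}}
Write $q=(\psi|v)$ with $v$ isotropic. By Lemmas \ref{lem:step} and \ref{lem:inv}, $q\tau$ is reduced if and only if
\[
(\Lambda^*-c)v\in U\ \text{ for some }c\in\C\qquad\text{and}\qquad(\Lambda v|v)=0.
\]
The first condition is $\cL(q)=cq$.

In the odd case $\Lambda$ is skew-adjoint, so $(\Lambda v|v)$ and $\langle q,q\rangle_\Lambda=(\Lambda\Omega(q)|\Omega(q))$ both vanish. In the even case, note that $\langle q,\tilde q\rangle_1=q\tilde q-q\tilde q=0$. So $\langle\,,\rangle_\Lambda=\langle\,,\rangle_{\Lambda-c}$, and on the eigenspace $E_{\Lambda-c}$ formula \eqref{form} gives $\langle q,q\rangle_\Lambda=4(\Lambda v|v)$. The dimension of this eigenspace and the nondegeneracy of the form come from Theorem \ref{thm:wr}. This proves \textbf{Theorem \ref{thm:crit}}.

\begin{example}\label{ex:counter}
Let $M_a=2m_a$ and $\tau=1$, so that $U_\tau=U_0$ and $\cL=\pa_1^{M_1}+\pa_2^{M_2}$. For $v=((-z)^{-m_1},0)+\ep/2$, the eigenfunction $q$ is $1$ plus the coefficient of $z^{m_1}$ in $e^{\xi_1}$. Since $\Lambda v\in U_0$, we have $\cL(q)=0$. But $\langle q,q\rangle_\Lambda=4(-1)^{m_1}$, so $q\tau$ is not reduced. For $M_1=M_2=2$ we have $q=1+x_1$, and directly
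\[
R_\Lambda(q,q)\big|_{\bft'=\bft}=\Res_zz(q-2z^{-1})(q+2z^{-1})-\Res_zzq^2=-4.
\]
\end{example}
\begin{example}
For $\tau=1$ and $M_1=M_2=2$, the kernel of $\cL$ has the basis $1,x_1,x_2,x_1^2-x_2^2$. The nonzero pairings are
\[
\langle x_1,x_1\rangle_\Lambda=-4,\qquad\langle x_2,x_2\rangle_\Lambda=4,\qquad\langle1,x_1^2-x_2^2\rangle_\Lambda=8.
\]
The isotropic space spanned by $x_1-x_2$ and $x_1^2-x_2^2$ has $\W=(x_1-x_2)^2$. Here $\sigma=x_1-x_2$, and up to a constant $P=\pa_1-\pa_2-2/\sigma$ and $g=(z,-z)$. The non-isotropic space spanned by $x_1$ and $x_1^2-x_2^2$ has $\W=-2x_1x_2$, which is not a square.
\end{example}

\subsection{Proof of Theorem \ref{thm:red}}
(i) In Theorem \ref{thm:wr} we have $U_\sigma=g^*\tY$. So $\sigma$ is reduced if and only if $\Lambda\tY\subset\tY$, that is, $\cL(Y)\subset Y$.

Conversely, let $\sigma$ be reduced with $U\sim gU_\sigma$. The finite dimensional $\C[\Lambda]$-module $gU_\sigma/(gU_\sigma\cap U)$ is annihilated by a nonzero polynomial in $\Lambda$. Multiplying $g$ by this polynomial and by a power of $\Lambda$, we may assume $gU_\sigma\subset U$ and $\deg g_a\geq1$. Put $h=gg^*$ and $\tY=(gU_\sigma)^\perp=(g^*)^{-1}U_\sigma$. Then $U\subset\tY$ and
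\[
h\tY=gU_\sigma=\tY^\perp\subset U.
\]
Hence $hU\subset U$, and $Y=\tY/U$ is an $\cL$-invariant isotropic subspace of $E_h$ of dimension $m$. By Proposition \ref{prop:wr}, $\sigma$ is a gauge transform of $\tau\sqrt{\W(Y)}$.

\smallskip
For the other two parts we use the following fact. If two reduced Darboux transforms of $\tau$ have the same class, then, up to gauge, they are joined by elementary transformations through reduced tau functions. Indeed, Theorem \ref{thm:class} joins them up to gauge by some chain, and gauge transformations preserve the reduction by \eqref{gauge}. Proposition \ref{prop:chain}, used as in the proof of Corollary \ref{cor:dist}, replaces this chain by a reduced one.

\smallskip
(ii) We have $\Lambda\in\K_\tau^\times$ and $\Lambda^*=-\Lambda$. So $*$ is nontrivial on every factor of $\K_\tau$, and $\G_\tau$ is trivial. Hence $[\sigma]=[\tau]$.

\smallskip
(iii) The group $\G_\tau=\C(\Lambda)^\times/(\C(\Lambda)^\times)^2$ is the vector space over $\mathbb Z/2$ whose basis is formed by the classes of $\Lambda-c$, $c\in\C$. So $[\sigma]$ is the class of $\prod_{c\in\Sigma}(\Lambda-c)$ for exactly one finite set $\Sigma$. A spinor transformation at $c$ exists for every reduced tau function, and it multiplies the class by that of $\Lambda-c$. Applying one at each point of $\Sigma$ gives a reduced tau function with the same class as $\sigma$, and the fact above finishes the factorization. Elementary and gauge transformations do not change the class. This gives the uniqueness of $\Sigma$ and the last assertion, and completes the proof of \textbf{Theorem \ref{thm:red}}.

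\subsection{Proof of Proposition \ref{prop:generic}}\label{sec:generic}
For reduced $\tau$ we have $\C(\Lambda)\subset\K_\tau$. If $h\in\K_\tau$, then $(hU+U)/U$ is a finite dimensional $\C[\Lambda]$-module. So
\begin{equation}\label{clear}
f(\Lambda)hU\subset U\quad\text{for some nonzero polynomial }f.
\end{equation}

\noindent\emph{Generic solutions.} Let $M_1,M_2$ be even, and put $k=\C(\Lambda)$ and $\hat k=\C((\Lambda^{-1}))$. The space $V_k=\C(z)\oplus\C(z)=kU_0$ has dimension $M_1+M_2\geq4$ over $k$, and $V=V_k\otimes_k\hat k$. The formula
\[
\beta(u,v)=\sum_{j\in\mathbb Z}(\Lambda^{-j}u|v)\,\Lambda^j
\]
defines a nondegenerate symmetric $\hat k$-bilinear form on $V$. It is defined over $k$, and its constant term is $(u|v)$. For $\gamma\in SO(\beta)(\hat k)$, the space $\gamma U_0$ is a $\Lambda$-invariant Lagrangian plane. By Proposition \ref{prop:exist} it equals $U_\tau$ or $\ep U_\tau$ for a reduced $\tau$.

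We call $\tau$ \emph{generic} if every polynomial over $k$ that vanishes at $\gamma$ vanishes on all of $SO(\beta)$. Such $\gamma$ exist. The field $\hat k$ has infinite transcendence degree over $k$, so we can take the Cayley transform of a skew-adjoint operator with algebraically independent coordinates.

Let $\tau$ be generic and $h\in\K_\tau$. By \eqref{clear}, $\mathsf R=\gamma^{-1}h\gamma$ preserves $V_k$, so it is a matrix over $k$. Its conjugate $\gamma\mathsf R\gamma^{-1}=h$ commutes with multiplication by every element of $V_k$. By genericity, so does every $SO(\beta)$-conjugate of $\mathsf R$ over the algebraic closure $\bar k$. The commutant of these multiplications is $V_k\otimes\bar k$, which has no nonzero nilpotent elements.

The conjugates of $\mathsf R$ therefore span an $SO(\beta)$-module of matrices with no nonzero nilpotent element. A matrix of nonzero weight for a maximal torus is nilpotent, so all weights of this module are zero. Since $SO(\beta)$ is connected and semisimple, it acts trivially on the module. By Schur's lemma $\mathsf R$ is a scalar, and $h=\mathsf R\in\C(\Lambda)$.

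\smallskip\noindent\emph{The total descendant potential.} Let $d/d\Lambda$ act on the $a$-th component of $V$ as $M_a^{-1}z^{1-M_a}\pa_z$. Cheng and Milanov \cite[Sections 1.4--1.5]{CM} proved that the plane $U$ of the total descendant potential of type $D_N$ is invariant under $\Lambda=(z^{2N-2},z^2)$ and under an operator $d/d\Lambda+b$ with $b\in V$.

By \eqref{clear}, it suffices to show that $hU\subset U$ implies $h\in\C[\Lambda]$. Taking commutators with $d/d\Lambda+b$, we see that all derivatives $h^{(j)}=d^jh/d\Lambda^j$ preserve $U$. Take $u\in U$ with both components nonzero. The degrees of $h^{(j)}u\in U$ tend to $-\infty$ in both components, while $U\cap V_0$ is finite dimensional. So $h^{(j)}=0$ for large $j$, and $h_a=p_a(z^{M_a})$ for polynomials $p_1,p_2$.

If $p_1\neq p_2$, repeated differentiation of $h-p_2(\Lambda)$ shows that $(1,0)$ preserves $U$. This contradicts isotropy, because $((1,0)\psi|\psi)=1$. Hence $h\in\C[\Lambda]$, and \textbf{Proposition \ref{prop:generic}} is proved.

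\appendix
\section{The spectral ring}\label{app}
Here we prove Theorem \ref{thm:class}(i). Write $U=U_\tau$ and $\K=\K_\tau$. By \eqref{rank}, $\K$ is a $\C$-algebra. It is stable under $*$, because $R_{h^*}(\tau,\tau)$ is obtained from $R_h(\tau,\tau)$ by exchanging $\bft$ and $\bft'$.
\begin{lemma}
We have $\K^\times=\K\cap V^\times=\{h\in V^\times:hU\sim U\}$, and $\K$ is a field or a product of two subfields of $\cH$.
\end{lemma}
\begin{proof}
If $h\in\K\cap V^\times$, then $hU\cap U$ has finite codimension in the plane $hU$. So $hU\sim U$ and $h^{-1}\in\K$. This proves the first claim.

If $\K$ is not a field, it therefore contains, say, a nonzero element $h=(h_1,0)$. The space $Z=\{u\in U:hu\in U\}$ has finite codimension in $U$, and $hZ$ lies in $N=U\cap(\cH\oplus0)$. Regard $N$ as a subspace of $\cH$. Then $N+\C[[z^{-1}]]$ has finite codimension in $\cH$. So the orthogonal complement $N'\supset N$ of $N$ in $\cH$ meets $\C[[z^{-1}]]$ in a finite dimensional space, and $\dim N'/N<\infty$. Since $(1,0)U\subset N'$, we get $(1,0)\in\K$. Thus $\K$ is the product of its two projections. The first projection is a field, because $(h_1,1)\in\K^\times$ for each of its nonzero elements $h_1$, and the same holds for the second.
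\end{proof}
\begin{lemma}
For $h,k\in\K$, the components $h_a,k_a$ are algebraically dependent over $\C$.
\end{lemma}
\begin{proof}
Take $a=1$, and suppose that $h_1,k_1$ are independent. Put $K=\C(h_1,k_1)\subset\cH$. Choose a complement $V'$ of $U$ in $V$ that contains all vectors of sufficiently low degree and whose elements have bounded degree. Let $p$ be the projection onto $U$ along $V'$. The commutator
\[
[h,p]=(1-p)hp-ph(1-p)
\]
has finite rank, and so does $[k,p]$. Define $p_1:\cH\to\cH$ by letting $p_1f$ be the first component of $p(f,0)$. Then $[h_1,p_1]$ and $[k_1,p_1]$ have finite rank.

The finite rank operators on $\cH$ form the space $\cH\otimes_\C\cH^\vee$, where $\cH^\vee$ is the algebraic dual. Under left and right composition it is a free module over $K\otimes_\C K$. This ring is a localization of a polynomial ring in four variables, and
\[
\mathsf a=h_1\otimes1-1\otimes h_1,\qquad\mathsf b=k_1\otimes1-1\otimes k_1
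\]
are non-associate primes in it. They act as the commutators with $h_1$ and $k_1$. The Jacobi identity gives $\mathsf a[k_1,p_1]=\mathsf b[h_1,p_1]$. So there is a finite rank operator $\nu$ with $[h_1,p_1]=\mathsf a\nu$ and $[k_1,p_1]=\mathsf b\nu$. Hence $p_1-\nu$ commutes with $h_1$ and $k_1$, and its kernel is a vector space over $K$.

This kernel is nonzero, since it contains every element of $\ker\nu$ of sufficiently low degree. Its elements have bounded degree, since they satisfy $f=(1-p_1)f+\nu f$. But $K$ contains an element of positive degree, which is a contradiction.
\end{proof}
Each factor of $\K$ is isomorphic to its projection on one component of $V$. The two lemmas therefore prove Theorem \ref{thm:class}(i).

\begin{thebibliography}{99}
\bibitem{AN} C. Athorne and J. J. C. Nimmo, On the Moutard transformation for integrable partial differential equations, Inverse Problems 7 (1991), 809--826.
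\bibitem{BHY} B. Bakalov, E. Horozov and M. Yakimov, B\"acklund--Darboux transformations in Sato's Grassmannian, arXiv:q-alg/9602010.
\bibitem{CHIY} W. R. Casper, E. Horozov, P. Iliev and M. Yakimov, A Burchnall--Chaundy--Krichever theory for fractional differential operators, arXiv:2108.12010.
\bibitem{CCW} M. Chen, J. Cheng and J. Wang, Transformations of the 2-component BKP tau functions, arXiv:2511.15384.
\bibitem{CM} J. Cheng and T. Milanov, The 2-component BKP Grassmannian and simple singularities of type D, Int. Math. Res. Not. (2021); arXiv:1804.07417.
\bibitem{DFG} N. Donaldson, D. Fox and O. Goertsches, Generators for rational loop groups and geometric applications, arXiv:0803.0029.
\bibitem{HvdL} G. F. Helminck and J. W. van de Leur, Geometric B\"acklund--Darboux transformations for the KP hierarchy, Publ. Res. Inst. Math. Sci. 37 (2001), 479--519.
\bibitem{HM} J. C. Hurtubise and M. K. Murray, Loop groups and holomorphic bundles, arXiv:0812.3684.
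\bibitem{Jimbo} M. Jimbo and T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. Res. Inst. Math. Sci. 19 (1983), 943--1001.
\bibitem{KvdL} V. Kac and J. van de Leur, The geometry of spinors and the multicomponent BKP and DKP hierarchies, CRM Proc. Lecture Notes 14 (1998), 159--202.
\bibitem{LWZ} S.-Q. Liu, C.-Z. Wu and Y. Zhang, On the Drinfeld--Sokolov hierarchies of D type, Int. Math. Res. Not. (2011); arXiv:0912.5273.
\bibitem{MV} E. Mukhin and A. Varchenko, Critical points of master functions and flag varieties, Commun. Contemp. Math. 6 (2004), 111--163.
\bibitem{Serre} J.-P. Serre, Galois Cohomology, Springer, Berlin, 1997.
\bibitem{Shiota} T. Shiota, Prym varieties and soliton equations, in: Infinite-Dimensional Lie Algebras and Groups, World Scientific, 1989, 407--448.
\bibitem{Zabrodin} A. Zabrodin, Revisiting B\"acklund--Darboux transformations for KP and BKP integrable hierarchies, arXiv:2506.07208.
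\end{thebibliography}
\end{document}
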